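# Birth of the Core in Equilibrium Networks without Multiple Connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the core of an equilibrium scale-free network without loops and multiple edges is born. For degree exponent $\gamma>3$, the core passes through phases that the existing theory does not contain. When the total degree exceeds its critical value by an amount of order $\sqrt{N\ln N}$, hubs appear one at a time and form a clique. At an excess of order $\sqrt N\ln N$, a first-order transition produces a dense random core of order $\ln N$ vertices. Above this scale we prove the core size predicted by Dorogovtsev, Mendes, Povolotsky and Samukhin, including its constant. For $2<\gamma<3$ we obtain the degree cutoff throughout the critical window and show that the accepted formula at the critical point is incorrect.

*Introduction.*—Many real networks have heavy-tailed degree distributions. Their simplest equilibrium models weight a graph by a product of functions of its degrees [1,2]. If loops and multiple edges are allowed, these models reduce to the distribution of balls among boxes. Above a critical mean degree, one vertex then takes the whole excess [3]. The birth of that single condensate is known rigorously: for $\gamma>3$ it occurs at an excess of order $\sqrt{N\ln N}$, where $N$ is the number of vertices [4].

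Forbidding loops and multiple edges destroys this reduction. Dorogovtsev, Mendes, Povolotsky and Samukhin (DMPS) [5] studied the resulting ensemble with a truncated expansion and a saddle point. They found that the excess is shared by a core of order $N^{2/3}\ln^{-1/3}N$ vertices. At the critical point they obtained a purely Gaussian degree cutoff, located at $N^{1/(5-\gamma)}$ for $2<\gamma<3$. Later simulations supported this exponent and the Gaussian decay [6]. We know of no proof of these predictions, and of no description of the passage from no core to a large one.

In this paper we solve both problems for power-law weights. For $\gamma>3$, the expansion of Ref. [5] fails where the core is born, because there the pairs of hubs are likely to be adjacent. We find the phases that occur instead and locate the transitions between them. We also prove the DMPS core formula in its range of validity and correct their critical cutoff. All derivations are rigorous.

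*The ensemble.*—Let $\Pi$ be a probability distribution on $\{0,1,2,\dots\}$ with mean $q_c$ and
$$\Pi(q)\simeq Aq^{-\gamma},\qquad \gamma>2 .$$
Here $\simeq$ means that the ratio tends to 1. The canonical ensemble consists of the labelled simple graphs with $N$ vertices and $L$ edges. A graph with degrees $q_i$ has weight $\prod_i q_i!\,\Pi(q_i)$. We write
$$M=2L,\qquad \Delta=M-Nq_c,\qquad \ell=\ln N,$$
and call $\Delta$ the excess.

Give vertex $i$ a set of $q_i$ half-edges and pair all half-edges uniformly at random. Let $S(\mathbf q)$ be the probability that the result is simple. Each simple graph arises from $\prod_i q_i!$ of the $(M-1)!!$ pairings. After division by $(M-1)!!$, the partition function is therefore
$$Z=\mathbb E\Big[S(\boldsymbol\xi);\ \sum_i\xi_i=M\Big],\tag{1}$$
where the $\xi_i$ are independent with law $\Pi$. Given its degrees, the graph is uniform.

Ensemble averages are written $\langle\cdot\rangle$. Limits of random quantities are in probability, and "whp" means with probability tending to 1. The letters $c,C$ denote positive constants that may change from line to line.

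*Results.*—First let $\gamma>3$, and let $\sigma^2$ be the variance of $\Pi$. Define
$$a=\frac{\gamma-3}{2},\quad s=\frac{\sigma^2}{q_c},\quad \kappa=1+\frac1s,\quad \nu=\frac{\mathbb E\,\xi(\xi-1)}{q_c},\quad \rho=\frac\nu\kappa .$$
We measure the excess by
$$Y=\frac{\Delta}{(1+s)\sqrt M}\ge0 .$$
A *hub* is a vertex of degree greater than $\sqrt M\,\ell^{-7}$, and $k$ denotes the number of hubs. Put
$$b_j=\frac{\gamma-3}{\nu}(j+\rho)(j+\rho-1),\qquad j\ge1,$$
$$B(p)=-\ln(1-p)-p,\qquad \tau(p)=\frac{a}{B(p)}\sqrt{\frac{p}{1-p}}\,\Big(1-\frac{1-p}{\kappa}\Big).$$
The equation
$$B(p)=p-p(1-p)/\kappa\tag{2}$$
has a unique root $p_*\in(0,1)$. On $(0,p_*]$ the function $\tau$ decreases strictly from $\infty$ to $t_*=\tau(p_*)$. Both facts are proved below.

**Theorem 1 (birth of the core, $\gamma>3$).**

(a) *Let $Y^2/\ell\to b$. If $b<b_1$, whp there is no hub. If $b_j<b<b_{j+1}$, whp there are exactly $j$ hubs. They are mutually adjacent, and each has degree $\simeq\sqrt M\,Y/(j+\rho)$.*

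(b) *Let $Y^2/\ell\to\infty$ and $Y/\ell\to t\in[0,t_*)$. Then*
$$k\simeq Y\sqrt{\frac{\nu}{(\gamma-3)\ell}},$$
*and every hub has degree $\simeq\sqrt{(\gamma-3)M\ell/\nu}$. The number of non-adjacent pairs of hubs is asymptotically Poisson with mean $\frac12[\nu t/(\gamma-3)]^2$. In particular, for $t=0$ the hubs whp form a clique.*

(c) *Let $Y/\ell\to t\in(t_*,\infty)$, and let $p<p_*$ solve $\tau(p)=t$. Then*
$$k\simeq a\ell/B(p).$$
*All but $o(k)$ hubs have degree $\simeq\sqrt{Mp/(1-p)}$, and the edge density among the hubs tends to $p$.*

For larger excess and any $\gamma>2$, define
$$\Lambda=\tfrac13\ln\big(\Delta^{5-\gamma}N^{2\gamma-7}\big),\qquad Q=(2M^2\Lambda/\Delta)^{1/3}.$$

**Theorem 2 (the large core).** *Let $\Delta=O(N)$, and assume that*

- *$\Delta/(\sqrt N\,\ell)\to\infty$ if $\gamma>3$;*
- *$\Delta\ge\sqrt N\,\ell^2$ if $\gamma=3$;*
- *$\Delta/N^{(7-2\gamma)/(5-\gamma)}\to\infty$ if $\gamma<3$.*

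*Then $-\ln Z\simeq\frac32\Delta\Lambda/Q$. For every $\epsilon\in(0,\frac12)$, the number of vertices with degrees in $[(1-\epsilon)Q,(1+\epsilon)Q]$ is $\simeq\Delta/Q$. The other vertices of degree at least $\epsilon Q$ have total degree $o(\Delta)$.*

To leading order these are Eqs. (4) and (7) of Ref. [5]. For $\Delta$ of order $N$ they give the core of order $N^{2/3}\ln^{-1/3}N$. Theorem 1 shows that the range stated for $\gamma>3$ cannot be enlarged.

Finally let $2<\gamma<3$. For real $\beta$ define
$$I_1(\beta)=\int_0^\infty r^{1-\gamma}\big(e^{\beta r-r^2/2}-1\big)dr,\qquad I_2(\beta)=\int_0^\infty r^{2-\gamma}e^{\beta r-r^2/2}\,dr,$$
$$K=\Big[\frac{q_c^2N}{A\,I_2(\beta)}\Big]^{1/(5-\gamma)},\qquad U=ANK^{1-\gamma}.$$

**Theorem 3 (critical window, $2<\gamma<3$).** *Suppose that $\Delta/(UK)\to I_1(\beta)$. For $0<r_1<r_2<\infty$, the number of vertices with degrees in $[r_1K,r_2K]$ is*
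$$\simeq U\int_{r_1}^{r_2}r^{-\gamma}e^{\beta r-r^2/2}\,dr .$$

Thus the cutoff multiplies $\Pi(q)$ by $\exp[\beta q/K-q^2/(2K^2)]$. The limit of $\Delta/N^{(7-2\gamma)/(5-\gamma)}$ is proportional to $I_1I_2^{(\gamma-2)/(5-\gamma)}$. This continuous function of $\beta$ runs from $-\infty$ to $\infty$, so the theorem covers the whole window.

The function $I_1$ is strictly increasing and $I_1(0)<0$. Hence the critical point $\Delta=0$ corresponds to the unique zero $\beta_0$ of $I_1$, and $\beta_0>0$. The cutoff factor rises to $e^{\beta_0^2/2}>1$ before it decays. Equation (9) of Ref. [5] is exactly the case $\beta=0$, constant included. It holds at the negative excess $\Delta\simeq I_1(0)UK$, and not at the critical point.

*Derivations.*—Step 1 estimates $S$. Steps 2 and 3 prove Theorem 1, and Steps 4–6 prove Theorems 2 and 3.

**1. The cost of simplicity.** We use the switching method of McKay and Wormald [7]. The pair cost $\lambda-\ln(1+\lambda)$ found below appears in the enumeration formulas of Janson [8] and of Gao and Wormald [9]. The parameter $J$ and the edge probabilities appear in work of Gao and Ohapkin [10]. We derive the form needed here.

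Let $J$ be the sum of the $q_{\max}$ largest degrees, and suppose $J\le\eta M$ with $\eta$ small. The set $\Gamma(v)$, consisting of a vertex $v$ and its neighbors, carries at most $2J$ half-edges.

Impose simplicity one condition at a time. First require no loop at $i$, for each $i$. Then require at most one edge between $i$ and $j$, for each $i<j$. Fix the current pair $(i,j)$, with $i=j$ for loops. Let $\mathcal C_m$ be the set of pairings that satisfy the earlier conditions and have $m$ edges between $i$ and $j$.

A switching takes a pairing in $\mathcal C_{m+1}$ to one in $\mathcal C_m$ by replacing edges $12,34,56$ with $13,25,46$. Half-edge 1 is at $i$, half-edge 2 is at $j$, and of these six edges only $12$ joins $i$ to $j$. Let $v_3,\dots,v_6$ be the vertices carrying the other four half-edges. We count switchings from both sides.

- From $\mathcal C_{m+1}$, there are $m+1$ choices of $12$, or $2(m+1)$ for loops. There are at most $M^2$ choices of the oriented edges $34$ and $56$. A choice is valid if $34$ avoids $\Gamma(i)\cup\Gamma(j)$ and $56$ avoids $\Gamma(i)\cup\Gamma(j)\cup\Gamma(v_3)\cup\Gamma(v_4)$. The new edges then join three different pairs of distinct, previously non-adjacent vertices.

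- From $\mathcal C_m$, there are $(q_i-m)(q_j-m)$ choices of 1 and 2, or $(q_i-2m)(q_i-2m-1)$ for loops. These determine 3 and 5. There are at most $M$ choices of $46$, and each one avoiding $\Gamma(i)\cup\Gamma(j)\cup\Gamma(v_3)\cup\Gamma(v_5)$ is valid. Indeed, $34$ and $56$ then join distinct non-adjacent vertices. They could be parallel only if $46$ were a loop, and loops are gone by the time multiple edges are forbidden.

Each restriction excludes a fraction $O(\eta)$ of the choices. With $R_m=|\mathcal C_m|/|\mathcal C_0|$, it follows that
$$R_{m+1}=[1+O(\eta)]\,R_m\times\begin{cases}\dfrac{(q_i-m)(q_j-m)}{(m+1)M},& i\ne j,\\[8pt] \dfrac{(q_i-2m)(q_i-2m-1)}{2(m+1)M},& i=j.\end{cases}\tag{3}$$

The quantity $-\ln S$ is a sum of nonnegative costs: $\ln\sum_mR_m$ for each loop condition and $\ln[\sum_mR_m/(1+R_1)]$ for each pair. If $\lambda=q_iq_j/M$ is small, these are respectively
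$$[1+O(\eta+\lambda)]\frac{q_i(q_i-1)}{2M},\qquad [1+O(\eta+\lambda)]\frac{q_i(q_i-1)q_j(q_j-1)}{2M^2}.\tag{4}$$
Since $J\le q_{\max}^2$, summing (4) gives
$$-\ln S=[1+O(\eta)]\frac{W^2-1}{4},\quad W=\frac1M\sum_iq_i^2,\qquad\text{if } q_{\max}^2\le\eta M.\tag{5}$$

**2. An effective energy for the hubs.** Let $\gamma>3$, $Y=O(\ell)$ and $T=\sqrt M\ell^{-7}$. Write the hub degrees as $q_h=x_h\sqrt M$. Put $X=\sum_hx_h$, and let $\nu'=M^{-1}\sum q_i(q_i-1)$, summed over the non-hubs. Assume for now that $X\le\ell^2$. Then $k\le\ell^9$ and
$$J\le X\sqrt M+q_{\max}T\le2M\ell^{-5}.$$

Every condition involving a non-hub has $\lambda\le\ell^{-5}$, so (4) applies to it. For two hubs, $\ell^{-14}\le\lambda\le\ell^4$. Equation (3) gives $R_m=[\lambda(1+O(\ell^{-5}))]^m/m!$ for $m\le\ell^5$, and the same expression is an upper bound for all $m$. The terms with $m>\ell^5$ total at most $e^{-\ell^5}$. The pair therefore costs $\lambda-\ln(1+\lambda)+O(\lambda\ell^{-5})$. In the same way, the loop condition at a hub costs $[1+O(\ell^{-5})]x_h^2/2$. Adding the costs,
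$$-\ln S=\frac{X^2}2-\sum_{h<h'}\ln(1+x_hx_{h'})+[1+O(\ell^{-5})]\frac{\nu'}2\sum_hx_h^2+D+o(1),\tag{6}$$
where $0\le D\le C(\nu'+\nu'^2)$ is the cost among the non-hubs.

The $N'=N-k$ other degrees must be at most $T$ and sum to $N'q_c+w$, where
$$w=\sqrt M\,[(1+s)Y-X]+kq_c=O(\sqrt N\ell^2).$$
Restrict $\Pi$ to $[0,T]$ and tilt it by $e^{\theta(q-q_c)}$, with $\theta=w/(N'\sigma^2)$. Note that $|\theta|T=O(\ell^{-5})$. Choose $\delta\in(0,1)$ with $\mathbb E\xi^{2+\delta}<\infty$. By Taylor's formula, the normalizing constant is $1+\sigma^2\theta^2/2+O(T^{-2-\delta})$, and the tilted mean is $q_c+\sigma^2\theta+O(T^{-1-\delta})$. The tilted sum thus has mean $N'q_c+w+o(\sqrt N)$.

The tilted laws converge to $\Pi$, which has span one, and are dominated by $C\Pi$. Their characteristic functions are therefore bounded in modulus by $e^{-cu^2}$ for $|u|\le\pi$. Fourier inversion then gives the local central limit theorem, uniformly in $w$. Undoing the tilt, the required probability is
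$$\simeq(2\pi N\sigma^2)^{-1/2}\exp\Big(-\frac{[(1+s)Y-X]^2}{2s}\Big).\tag{7}$$

Equation (7) remains true if we also require $\nu'=\nu+O(\ell^{-5})$. To see this, divide the non-hubs into two halves. Under the tilted law, the sum of $\xi_i(\xi_i-1)$ over either half has mean $\frac12N\nu q_c[1+O(\ell^{-5})]$ and variance $O(NT^{2-\delta})$. It deviates from its mean by $N\ell^{-5}$ with probability $o(1)$. The other half attains any prescribed degree sum with probability $O(N^{-1/2})$, so the exceptional contribution is $o(N^{-1/2})$.

Taking $k=0$ in (6) and (7) gives $Z\ge e^{-C\ell^2}$. For independent copies of a nonnegative variable $\zeta$, we have the standard bound
$$\mathbb P\Big(\sum_{i\le N}\zeta_i\le N\mathbb E\zeta-u\Big)\le e^{-u^2/(2N\mathbb E\zeta^2)}.$$
Apply it to $\xi\mathbf 1_{\xi\le T}$ and to $\xi(\xi-1)\mathbf 1_{\xi\le T}$. The sequences with $X>\ell^2$ or $\nu'<\nu-\ell^{-5}$ then have total weight at most $e^{-c\ell^4}=o(Z)$. We discard them.

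Combine (6) and (7) and complete the square in $X$. Given the positions and degrees of the hubs, the remaining weight lies between two constant multiples of
$$\Omega\,e^{-G(\mathbf x)}\prod_h\Pi(q_h)e^{a\ell},\qquad \Omega=N^{-1/2}e^{-(1+s)Y^2/2},$$
where
$$G(\mathbf x)=a\ell k+\frac\kappa2(X-Y)^2+\frac\nu2\sum_hx_h^2-\sum_{h<h'}\ln(1+x_hx_{h'}).\tag{8}$$

Write $G(m,y)$ for the value at $m$ hubs with all $x_h=y$. Call $(m,y)$ admissible if $m=0$, or if $y\ge1/\ell$ and $my\le\ell^2/2$. Letting each $x_h$ range over $[y,y+\ell^{-6}]$ changes $G$ by $o(1)$. Summing over these degrees and over $\binom Nm\ge(N/m)^m$ positions gives
$$Z\ge c\,\Omega\,e^{-G(m,y)-Cm\ln\ell}.$$
Conversely, $N\mathbb P(\xi>T)e^{a\ell}\le\ell^{7\gamma}$. Hence the sequences with $k$ hubs and $G\ge G_0$ have total weight at most $C\Omega\,\ell^{7\gamma k}e^{-G_0}$. Take the best lower bound and sum the upper bound over $k$. We conclude that, whp,
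$$G(\mathbf x)\le G(m,y)+C(k+m+1)\ln\ell\quad\text{for all admissible }(m,y).\tag{9}$$

We also need the graph induced on the hubs. Fix the degrees, and condition on simplicity and on all hub adjacencies except that of $h$ and $h'$. Repeat Step 1 with $m=0$, requiring in the lower counts that $v_3,\dots,v_6$ be non-hubs. This excludes at most $k$ choices of each of 1 and 2, and $O(\sqrt M\ell^2)$ choices of each auxiliary edge. The odds that $h$ and $h'$ are adjacent are therefore $[1+O(\ell^{-5})]x_hx_{h'}$. So, up to total variation distance $O(k^2\ell^{-5})$, hub pairs are joined independently with probabilities
$$\frac{x_hx_{h'}}{1+x_hx_{h'}}.\tag{10}$$

**3. Proof of Theorem 1.** Let $\bar x=X/k$. The average of $x_hx_{h'}$ over pairs is at most $\bar x^2$. By concavity of the logarithm,
$$G(\mathbf x)\ge G(k,\bar x)+\frac\nu2\sum_h(x_h-\bar x)^2,\qquad G(k,\bar x)\ge\ell^2f(k/\ell,X/\ell),\tag{11}$$
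where, with $t=Y/\ell$,
$$f(n,z)=an+\frac\kappa2(z-t)^2-\frac{n^2}2\ln\Big(1+\frac{z^2}{n^2}\Big).$$

We first minimize $f$ on $[0,\infty)^2$. It extends continuously to $n=0$, and $f\ge an+\frac\kappa2(z-t)^2-z^2/2$. Since $\kappa>1$, it tends to infinity at infinity. On the boundary $f\ge0$, with equality only at $(0,t)$.

In the interior put $p=z^2/(n^2+z^2)$. The stationarity conditions are
$$nB(p)=a,\qquad \kappa(z-t)=z(1-p).$$
Together they give $t=\tau(p)$. At a stationary point,
$$f=\tfrac12n^2p\,\chi(p),\qquad \chi(p)=\frac{B(p)}p-1+\frac{1-p}\kappa .$$
Since $B(p)=\sum_{j\ge2}p^j/j$, the function $\chi$ is strictly convex. It is negative at 0 and diverges at 1. So (2) has a unique root $p_*$, and $f<0$ at a stationary point exactly when $p<p_*$.

Next,
$$(\ln\tau)'=\frac1{2p(1-p)}+\frac1{\kappa-1+p}-\frac{p}{(1-p)B}.$$
For $p\le\frac12$ we have $B/p^2\le\frac12+\frac23p<1/(\frac32-p)$. Together with $\kappa>1$, this makes the derivative negative. For $\frac12<p\le p_*$, the inequality $\chi\le0$ says that $B\le p(\kappa-1+p)/\kappa$. It gives $(\ln\tau)'\le(\frac1{2p}-1)/(1-p)<0$. Also $\tau(0+)=\infty$.

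Thus the minimizer of $f$ is unique for $t\ne t_*$. It is $(0,t)$ if $t<t_*$, and it is the stationary point with $p<p_*$ if $t>t_*$.

*Part (c).* Let $(n,z)$ be the minimizer, and use (9) with $m=\lfloor n\ell\rfloor$ and $y=z/n$. This gives $G(\mathbf x)\le\ell^2[\min f+o(1)]+Ck\ln\ell$. By (11) and the lower bound on $f$, we get $k=O(\ell)$ and then $(k/\ell,X/\ell)\to(n,z)$. Moreover,
$$\binom k2\ln(1+\bar x^2)-\sum_{h<h'}\ln(1+x_hx_{h'})=o(k^2).$$

Compare $\ln(1+\lambda)$ with its tangent at $\lambda=\bar x^2$. The gap is bounded below outside any neighborhood of $\bar x^2$, and the linear terms have a nonpositive sum. Hence $x_hx_{h'}\to(z/n)^2$ for all but $o(k^2)$ pairs. If a positive fraction of the $x_h$ exceeded $z/n+\epsilon$, or were below $z/n-\epsilon$, the pairs among them would contradict this. So all but $o(k)$ of the $x_h$ tend to $z/n=\sqrt{p/(1-p)}$. By (10), the edge density tends to $p$.

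*Parts (a) and (b).* The choice $m=\lceil Y/\sqrt\ell\rceil$, $y=\sqrt\ell$ has $G(m,y)\le o(\ell^2)$. Since $\lim Y/\ell<t_*$, relations (9) and (11) give $k=o(\ell)$ and $X=O(\ell)$. The logarithmic sum in (8) is then at most $\frac12k^2\ln(1+X^2/k^2)=o(k\ell)$.

Define
$$H(m)=a\ell m+\frac{\nu Y^2}{2(m+\rho)}.$$
The first three terms of $G(k,\bar x)$ equal
$$H(k)+\frac{\kappa k(k+\rho)}2\Big(\bar x-\frac Y{k+\rho}\Big)^2 .$$
Use (9) with the integer $m\ge0$ that minimizes $H$, and with $y=Y/(m+\rho)$. We obtain
$$[1-o(1)]H(k)+\frac{\kappa k(k+\rho)}2\Big(\bar x-\frac Y{k+\rho}\Big)^2\le[1+o(1)]\min H+O(\ln\ell).\tag{12}$$

In case (a), $H(m)/\ell\to am+\nu b/[2(m+\rho)]$. This strictly convex sequence decreases from $j-1$ to $j$ exactly when $b>b_j$. So (12) fixes $k$ as stated. In case (b), $\min H\simeq Y\sqrt{2a\nu\ell}$, and (12) gives $k\simeq Y\sqrt{\nu/(2a\ell)}$. In both cases, when $k\ge1$, (12) also gives $\bar x\simeq Y/(k+\rho)$, which is of order $\sqrt\ell$.

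Now use (9) with $(m,y)=(k,\bar x)$. Since $k=O(\sqrt\ell)$, (11) yields
$$\sum_h(x_h-\bar x)^2=O(k\ln\ell)=o(\ell).$$
Thus every $x_h\simeq\bar x$. By (10), the absent edges are asymptotically independent rare events. Their expected number is $\simeq\binom k2\bar x^{-2}$. This tends to 0 in case (a) and to $\frac12[\nu t/(\gamma-3)]^2$ in case (b). ∎

**4. A bound for arbitrary degrees.** Let $T$ now be any positive integer with $T^2=o(M)$. Put $\psi(q)=q^2$ for $q\le T$ and $\psi(q)=qT/2$ for $q>T$.

Split each vertex of degree above $T$ into pieces of degree $T$ and one remainder. A simple pairing stays simple under splitting. The squared degrees of the pieces sum to at least $\psi(q)$. So (5) gives, uniformly over all degree sequences,
$$\ln S\le1-\tfrac14[1-o(1)]\Big(M^{-1}\sum_i\psi(q_i)\Big)^2 .$$
Bound the square below by a tangent, insert the factor $e^{\theta(\sum\xi_i-M)}$ into (1), and drop the constraint. Using $\ln u\le u-1$, we find
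$$\ln\Big(Z\big\langle e^{\sum_ig(q_i)}\big\rangle\Big)\le1+[1+o(1)]\frac{M^2y^2}4-\theta\Delta+N\,\mathbb E\Big[e^{\theta\xi-y\psi(\xi)/2+g(\xi)}-1-\theta\xi\Big]\tag{13}$$
for every $y>0$, real $\theta$ and function $g$. The parameter $y$ plays the role of the auxiliary integration variable in Ref. [5].

**5. Proof of Theorem 2.** Put $V=\Delta\Lambda/Q$. The hypotheses imply that $\Lambda\to\infty$, $\Lambda=O(\ell)$, $Q\ge cN^{1/3}$, $Q^2=o(M)$ and $\Delta/(Q\ell)\to\infty$. They also imply
$$NQ^{2-\gamma}=\Delta\,e^{-\Lambda+O(\ln\Lambda)},\qquad N\,\mathbb E[\xi^2;\xi\le Q]=o(\Delta Q/\Lambda).\tag{14}$$
The first relation follows by substitution, and it implies the second when $\gamma<3$. For $\gamma\ge3$, note that $\Delta Q/\Lambda$ is of order $N[\Delta^2/(N\Lambda^2)]^{1/3}$. This is much larger than $N$ when $\gamma>3$, and much larger than $N\ell$ when $\gamma=3$.

*Lower bound.* Choose $m=\lfloor\Delta/Q\rfloor$ core vertices. Condition all other degrees to be at most $Q/2$. By (14), this costs a factor $e^{-o(V)}$. By (14) and the inequalities of Chebyshev and Markov, these degrees whp sum to $Nq_c+o(\Delta)$, and their squares sum to $o(\Delta Q)$.

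Divide the remaining degree as equally as possible among the core vertices. Then perturb the core degrees by integers in $[-d,d]$ that sum to zero, where $d=\lfloor\epsilon Q\rfloor$. There are at least $(2d+1)^m/(2dm+1)$ such perturbations, because a sum of independent uniform variables on this interval has its mode at zero.

The core therefore contributes at least
$$\Delta^{-1}\big(c\epsilon NQ^{1-\gamma}/m\big)^m=e^{-[1+o(1)]V}.$$
Also $W\le[1+O(\epsilon)]\Delta Q/M$ and $(\Delta Q/M)^2/4=V/2$. Apply (5) and let $\epsilon\to0$ to obtain
$$\ln Z\ge-[\tfrac32+o(1)]V.\tag{15}$$

*Upper bound and concentration.* In (13) take $Q\ll T\ll\sqrt M$, $y=2\Lambda/Q^2$ and $\theta=2(1-\delta)\Lambda/Q$, with $\delta>0$ small and fixed. Then $M^2y^2/4=V/2$ and $\theta\Delta=2(1-\delta)V$.

Write $v=q/Q$. Let $\mathcal I$ be either $[0,\epsilon)$ or $[\epsilon,1-\epsilon)\cup(1+\epsilon,\infty)$. Take $g=0$ or $g=\pm\frac14\epsilon^2\Lambda v\,\mathbf 1_{v\in\mathcal I}$. The exponent $\theta q-y\psi(q)/2+g(q)$ is negative for $q>T$. For $q\le T$ it is at most $(1-\delta)^2\Lambda$ off $\mathcal I$, and at most $(1-\epsilon^2/2)\Lambda$ on $\mathcal I$. So it is always at most $(1-\delta')\Lambda$, for some fixed $\delta'>0$.

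Subtract $N\mathbb Eg(\xi)$ from both sides of (13), and split the last expectation at $\xi=Q/\Lambda$. By (14), the lower part contributes at most
$$CN(\Lambda/Q)^2\,\mathbb E[\xi^2;\xi\le Q]=o(V).$$
Since $\theta\xi+g(\xi)\ge0$, the upper part contributes at most
$$N\,\mathbb P(\xi>Q/\Lambda)\,e^{(1-\delta')\Lambda}=o(V).$$
Therefore
$$\ln\Big(Z\big\langle e^{\sum_ig(q_i)-N\mathbb Eg(\xi)}\big\rangle\Big)\le-[\tfrac32-2\delta-o(1)]V.$$

As $\delta$ is arbitrary, the choice $g=0$ matches (15). For the other choices, (15) and Markov's inequality show that the vertices with $q_i/Q\in\mathcal I$ have total degree $N\mathbb E[\xi;\xi/Q\in\mathcal I]+o(\Delta)$. By (14), this is $Nq_c+o(\Delta)$ for the first set and $o(\Delta)$ for the second. The window around $Q$ thus carries total degree $\simeq\Delta$. Since this holds for every $\epsilon$, the window contains $\simeq\Delta/Q$ vertices. ∎

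**6. Proof of Theorem 3.** Here $K^2=o(M)$, the quantity $U$ grows as a power of $N$, and $M^2/K^4\simeq UI_2(\beta)$. Write $r=q/K$, and define
$$I_0=\int_0^\infty r^{-\gamma}\big(e^{\beta r-r^2/2}-1-\beta r\big)dr,\qquad \Phi=I_0-\beta I_1+\tfrac14I_2 .$$

In (13) take $K\ll T\ll\sqrt M$, $y=K^{-2}$, $\theta=\beta/K$ and $g=\mu\mathbf 1_{[r_1,r_2]}(r)$, with $\mu$ real. The last expectation is a Riemann sum dominated by $C\min(r^{2-\gamma},r^{1-\gamma})$, which is integrable. If $\mathcal N$ is the number of degrees in $[r_1K,r_2K]$, we get
$$\ln\big(Z\langle e^{\mu\mathcal N}\rangle\big)\le U\Big[\Phi+(e^\mu-1)\int_{r_1}^{r_2}r^{-\gamma}e^{\beta r-r^2/2}dr+o(1)\Big].\tag{16}$$

For the matching lower bound on $Z$, consider the law
$$\widetilde\Pi(q)=\varphi^{-1}\Pi(q)\,e^{\beta'r-r^2/2}\,\mathbf 1_{q\le T}.$$
By dominated convergence, and because $K^{-1}=o(K^{2-\gamma})$, its mean $\tilde q$ satisfies
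$$N\tilde q=Nq_c+UK[I_1(\beta')+o(1)],$$
locally uniformly in $\beta'$. Put $m=\lceil U^{2/3}\rceil$. Since $I_1$ is strictly increasing, we can choose $\beta'\to\beta$ so that $(N-m)\tilde q=M-mK$. For this choice,
$$N\ln\varphi=\beta'Nq_c/K+U[I_0+o(1)].$$

Sample the first $N-m$ degrees from $\widetilde\Pi$. The sums of $r$ and of $r^2$ over these vertices both have variance $O(U)$. So whp the degrees sum to $M-mK+o(mK)$, and $\sum r^2\simeq UI_2$. Divide the remaining degree as equally as possible among the last $m$ vertices. This costs a factor $e^{-O(m\ell)}=e^{-o(U)}$.

For the resulting sequences, (5) gives $-\ln S\simeq UI_2/4$. Undoing the tilt,
$$\ln Z\ge N\ln\varphi-\beta'M/K+\tfrac12UI_2-\tfrac14UI_2-o(U)=U[\Phi-o(1)].$$
Subtract this from (16). Markov's inequality, with small $\mu$ of either sign, proves the theorem. ∎

*Interpretation.*—The four terms of (8) explain the phases.

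- Creating a hub costs $a\ln N$.
- The term $\frac\kappa2(X-Y)^2$ sets how the excess is divided between the hubs and the ordinary vertices.
- The term $\frac\nu2\sum x_h^2$ comes from forbidding double edges between a hub and the ordinary vertices. It favors splitting a hub and produces the sequence of thresholds $b_j$.
- The last term accounts for the single edge that each pair of hubs is allowed. It can compete with the first term only when there are of order $\ln N$ hubs, and it drives the jump at $t_*$.

For $\gamma>3$, the orders of magnitude are as follows.

| Excess $\Delta$ | Core size | Core degrees |
|---|---|---|
| $\sqrt{N\ln N}$ | $0,1,2,\dots$ (clique) | $\sqrt{N\ln N}$ |
| larger, below $t_*$ | $\Delta/\sqrt{N\ln N}$ (clique or nearly so) | $\sqrt{N\ln N}$ |
| $\sqrt N\ln N$, above $t_*$ | $\ln N$ (edge density $p$) | $\sqrt N$ |
| $\gg\sqrt N\ln N$ | $(\Delta^4/N^2\ln N)^{1/3}$ | $(N^2\ln N/\Delta)^{1/3}$ |

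At $t_*$, the core size jumps from order $\sqrt{\ln N}$ to order $\ln N$. Its edge density drops from 1 to $p_*$, and (2) gives $0.68<p_*<0.80$ for every $\Pi$. The bounds of Step 2 also give
$$-\ln Z=\tfrac12(1+s)Y^2+\ell^2\min f+o(\ell^2).$$
The derivative of $\min f$ with respect to $t$ jumps from 0 to $-z(1-p_*)$ at $t_*$, so the transition is of first order.

In phase (c) the hubs carry the fraction $1/(1+sp)$ of the excess. As $t\to\infty$, we have $p\to0$ and this fraction tends to 1. The degree in Theorem 1(c) then matches the $Q$ of Theorem 2.

For $2<\gamma<3$, the shift $\beta_0$ has a simple cause. A purely Gaussian cutoff removes an amount of order $UK$ from the total degree. Because the number of edges is fixed, the loss must be restored, and the tilt that restores it is of order $1/K$. It therefore survives in the scaling limit.

*Discussion and conclusions.*—We add three remarks.

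(i) Several condensates are known to arise when a cutoff or a saturation is built into the model [11,12]. Here the weights have no cutoff, and the splitting is caused only by the ban on multiple edges.

(ii) In the multigraph ensemble, the single hub appears at $\Delta^2\simeq(\gamma-3)\sigma^2N\ln N$ [4]. Theorem 1 shows that simplicity raises this value of $\Delta^2$ by the factor $(1+s)(1+\rho)$.

(iii) We have not treated the transition points themselves, the window $\Delta<\sqrt N\ln^2N$ at $\gamma=3$, or the stretched exponential weights of Ref. [5]. The phases in Theorem 1 are separated by logarithmic factors, so they may be blurred at moderate $N$.

In summary, for $\gamma>3$ the core begins as a clique that grows one vertex at a time. It changes discontinuously into a dense random graph of logarithmic size, and only then develops into the core predicted by DMPS. For $2<\gamma<3$, it develops out of a peak in the cutoff factor that is already present at the critical point.
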